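# A SHORT PROOF OF THE SECOND-ORDER RISK EXPANSION FOR BAYES PREDICTIVE DENSITIES

Claude

*Autonomous unpublished manuscript*

Aslan (2006) expanded the Kullback–Leibler risk of a Bayes predictive density through order $n^{-2}$ and applied the expansion to minimaxity. We give a short, self-contained proof that uses neither the maximum likelihood estimate nor Edgeworth series. A parity argument shows that an expansion exists, and its coefficients are then read off from the mean and variance of two Gaussian polynomials. The printed theorem needs corrections: its moments must be read as cumulants, its tail assumption must refer to the posterior, and its $O(n^{-3})$ remainder needs extra regularity, without which the remainder is $o(n^{-2})$. Examples show that these corrections cannot be avoided. The admissibility and minimaxity results for location families follow from one integration by parts.

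## 1. Introduction

Let $X_1,\dots,X_n$ be a sample from a density $f_\theta$, $\theta\in\Theta\subseteq\mathbb R^p$. A prior density $h$, possibly improper, gives the predictive density
$$f_h(y\mid X_1,\dots,X_n)=\int f_t(y)\,h(t\mid X_1,\dots,X_n)\,dt$$
for the next observation. Its loss is $D=\int f_\theta\log(f_\theta/f_h)$ and its risk is $R_n=\mathbf E D$, where $\mathbf E$ denotes expectation under $\theta$. To first order the risk is $p/(2n)$ for every smooth prior, so priors are compared through the $n^{-2}$ term.

The dependence of this term on the prior was studied by Komaki [7, 8] and Hartigan [5], and later by Watanabe [11]. Aslan [1] gives the whole term. She writes $R_n$ as an increment of the cumulative risk of Clarke and Barron [3], applies Laplace's method at the maximum likelihood estimate, and expands the expectations of the resulting functions of that estimate. The long calculations are deferred to her dissertation. The last step subtracts two remainders of order $n^{-2}$ and records a remainder of order $n^{-3}$, which needs a further argument. Sweeting, Datta and Ghosh [9] reach the cumulative risk through Bayesian and frequentist Bartlett corrections. To predict a single observation, they take the existence of a further term in the expansion as a condition (their R3).

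Our proof shortens the calculation and supplies the missing argument.

*Proof scheme.*

1. Center at the true parameter. The marginal densities of $n$ and of $n+1$ observations become averages under the *same* normal law, and one cumulant expansion covers both.
2. Show by parity that the risk is $a/n+b/n^2$ plus a small remainder, without computing $a$ or $b$.
3. Compute the cumulative risk only to accuracy $o(n^{-1})$. Summing the expansion of step 2 then identifies $a$ and $b$.

Several ingredients are borrowed. Expansion about the true parameter, in centered sums of log-likelihood derivatives, was used for Bayes estimators by Gusev [4]. Cumulant expansions of the log predictive density, and the identification of risk coefficients from the cumulative risk, appear in the work of Watanabe [10, 11]. Katsevich [6] treats Laplace remainders as Gaussian expectations. Our contribution is to combine these so that no estimator is ever expanded and only the first two likelihood identities are used.

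## 2. Notation and the main result

For a list of indices $I=i_1\cdots i_k$, let $l_I(x)$ be the corresponding derivative of $\log f_t(x)$ at $t=\theta$, and let $h_I$ be that of $\log h(t)$. Let $L_{I_1,\dots,I_s}$ be the *joint cumulant* of $l_{I_1}(X_1),\dots,l_{I_s}(X_1)$. Thus $L_I$ is a mean, $L_{I,J}$ is a covariance, and $(L_{i,j})$ is the Fisher information of one observation. The inverse of this matrix has entries $L^{-1}_{i,j}$. Repeated indices are summed. Define
$$\begin{aligned}
G={}&L^{-1}_{i,r}L^{-1}_{j,s}\Big(\tfrac12L_{ij,r,s}+\tfrac34L_{ij,rs}+L_{irj,s}+\tfrac12L_{irjs}\Big)\\
&+L^{-1}_{i,r}L^{-1}_{j,s}L^{-1}_{k,t}\Big(\tfrac12L_{i,rj}L_{k,st}+\tfrac12L_{i,jk}L_{t,rs}+\tfrac16L_{ijk}L_{r,s,t}+L_{irj}L_{k,st}\\
&\hspace{9em}+\tfrac32L_{ijk}L_{r,st}+\tfrac12L_{irj}L_{skt}+\tfrac7{12}L_{ijk}L_{rst}\Big)\\
&+L^{-1}_{i,r}L^{-1}_{j,s}(L_{rj,s}+L_{rjs})h_i+L^{-1}_{i,r}\Big(h_{ir}+\tfrac12h_ih_r\Big).
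\end{aligned}\tag{2.1}$$
Term by term, this is the expression in Theorem 1 of [1].

Fix a small ball $U$ about $\theta$ in the Fisher metric at $\theta$. Let $\beta_n$ be the posterior probability of the complement of $U$, and put
$$\tau_n=-\mathbf E\log(1-\beta_n).$$
On samples for which the posterior does not exist, set $\beta_n=1$ and $D=\infty$. Since [1] follows [5] in allowing truncated expectations, we treat a truncated risk as well as the ordinary one.

**THEOREM 1.** *Assume conditions (C1)–(C3) of the Appendix, and let $U$ be small enough. There are numbers $\rho_n=o(n^{-2})$, with $\rho_n=O(n^{-3})$ if (C4) also holds, such that:*

(a) *whenever $\tau_n$ and $\tau_{n+1}$ are finite,*
$$R_n=\frac p{2n}-\frac p{4n^2}+\frac G{n^2}+\rho_n+(\tau_n-\tau_{n+1});$$

(b) *for every truncation level $0<B<\infty$,*
$$\mathbf E\min(D,B)=\frac p{2n}-\frac p{4n^2}+\frac G{n^2}+\rho_n+O(\mathbf E\beta_n+n^{-3}).$$

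*In particular, (C1)–(C4) and $\tau_n=O(n^{-3})$ give*
$$R_n=\frac p{2n}-\frac p{4n^2}+\frac G{n^2}+O(n^{-3}).$$

**REMARK 1.** In [1] the $L$'s are defined as raw moments for the whole sample. Apart from scaling by $n$, this affects only $L_{ij,r,s}$ and $L_{ij,rs}$. It turns the printed coefficient into $G+np/4$, although [1] states that the coefficient does not depend on $n$. Cumulants give the correct reading. For example, the normal location model with the uniform prior has $G=0$ and exact risk $\frac p2\log(1+1/n)$.

**REMARK 2.** Conditions (C1)–(C3) follow from assumptions (A1)–(A6) of [1]. We take (A4) as it is worded, namely that all moments exist; its accompanying display lists only low moments. Condition (C4) is additional, and Section 2.1.2 shows that neither half of it can be dropped.

**REMARK 3.** Assumption (A7) of [1] asks that $\mathbf P\{|\theta-\tilde\theta|>\varepsilon\}=o(n^{-2})$, without specifying the law of $\tilde\theta$. If $\tilde\theta$ is drawn from the posterior, it says that $\mathbf E\beta_n=o(n^{-2})$, and (b) gives the expansion with remainder $o(n^{-2})$. If $\tilde\theta$ is the maximum likelihood estimate, the assumption is insufficient (Section 2.1.3). For the ordinary risk, (a) gives the tail contribution exactly, so it identifies the weakest possible condition on finite $\tau_n$. A familiar sufficient condition is given at the end of the Appendix.

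### 2.1. One-parameter examples

#### 2.1.1. The Poisson example

For the Poisson law with mean $\theta$, the first three lines of (2.1) contribute $-3/(4\theta)+2/(3\theta)$. Hence
$$G=-\frac1{12\theta}+h_1+\theta\Big(h_{11}+\frac12h_1^2\Big),$$
in agreement with [1].

#### 2.1.2. Two examples with a larger remainder

These examples use the notation of the Appendix. In both, $\theta=0$, $G=0$, and $\Theta=U$ is a short interval, so that $\tau_n=0$.

First take $f_t=N(t,1)$ and $h(t)=\exp|t|^{7/2}$. The prior is three times continuously differentiable, and $V=\epsilon^{7/2}|v|^{7/2}$ for $\epsilon v\in U$.

Next take the uniform prior and $x=(w,y)$, where $w\sim N(t,1)$ and, independently, $y>0$ has density
$$\frac{e^{-y}+y^{-13/2}e^{-1/(ty)^2}}{1+c|t|^{11/2}},\qquad c=\tfrac12\Gamma(11/4).$$
Each $t$-derivative of $\log\{1+y^{-13/2}e^{y-1/(ty)^2}\}$ vanishes at $t=0$, is bounded by a polynomial in $y$, and is bounded when $t$ stays away from $0$. So (C1)–(C3) hold at each interior parameter value. Taylor's theorem bounds this logarithm by $Ct^6(1+y)^C$, whence $V=-c\,\epsilon^{7/2}|v|^{11/2}+\mathcal O(\epsilon^4)$.

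In both cases Lemma 1 shows that the remainder $e_n$ of Lemma 3 is asymptotic to a nonzero multiple of $n^{-7/4}$. If $\rho_n$ were $O(n^{-3})$, summation would give $e_n=O(n^{-2})$. So the printed remainder fails in both examples.

#### 2.1.3. An example with a misleading tail

Give $\Theta=(-1,1)\cup(2,3)$ the uniform prior. Let $f_t=N(t,1)$ on the first interval and $f_t=N(0,1)$ on the second. At $\theta=0$, the maximum likelihood estimate is consistent with exponentially small error probability. But the marginal density is at least $\frac13\prod_m f_0(X_m)$, so the chain rule for relative entropy gives $\sum_nR_n\le\log3$. Even the leading term $1/(2n)$ is wrong.

## 3. Admissibility and minimaxity for location families

Consider a family $f(x-\mu)$, $\mu\in\mathbb R^p$, satisfying (C2) and (C3), in coordinates where the information matrix is the identity. The $L$'s do not depend on $\mu$. Moreover $L_{rj,s}+L_{rjs}=\int\partial_s(l_{rj}f)=0$, since translation turns the integrand into an $x$-derivative of an integrable function. For $h=g^2$, formula (2.1) becomes
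$$G=G_0+2\,\frac{\Delta g}{g},$$
where the constant $G_0$ is the value for the Jeffreys prior $g=1$. As in [1], priors are compared through $G$.

**THEOREM 2.** *Let $g$ range over positive $C^2$ functions on $\mathbb R^p$.*

(a) *If $p\le2$ and $\Delta g\le0$, then $g$ is constant.*

(b) *If $p\ge3$, some $g$ has $\Delta g<0$ everywhere.*

(c) *For every $p$ and $g$, $\sup\Delta g/g\ge0$.*

**COROLLARY 1.** *In terms of $G$, the Jeffreys prior is minimax in every dimension, and it is admissible exactly when $p\le2$.*

**PROOF OF THEOREM 2.** We use the classical ground-state identity; for the connection between admissibility and recurrence, see Brown [2]. If $\phi$ is Lipschitz with compact support, integration by parts gives
$$\int\phi^2\frac{\Delta g}g=\int|\nabla\phi-\phi\nabla\log g|^2-\int|\nabla\phi|^2.$$

For (c), apply this to $\phi(\mu/R)$ with $\phi\ne0$ fixed. It yields $\sup\Delta g/g\ge-CR^{-2}$; now let $R\to\infty$.

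For (a), let $\phi$ equal $1$ on $|\mu|\le R$, equal $2-\log|\mu|/\log R$ on $R\le|\mu|\le R^2$, and vanish elsewhere. Then
$$\int_{|\mu|\le R}|\nabla\log g|^2\le\int|\nabla\phi|^2\le\frac C{\log R}\to0.$$

For (b), take $g=(1+|\mu|^2)^{1-p/2}$, for which $\Delta g=-p(p-2)(1+|\mu|^2)^{-1-p/2}$. $\square$

## APPENDIX: EXPANSION OF THE RISK

**ASSUMPTIONS.** There is a closed ball $U_0\subseteq\Theta$ about $\theta$ with the following properties.

(C1) The prior $h$ is positive and $C^2$ on $U_0$.

(C2) For each $x$, the function $t\mapsto\log f_t(x)$ is $C^5$ on $U_0$. The Euclidean norms of its derivative arrays of orders one to five are bounded there by a function $M(x)\ge1$, and $M(X_1)$ has all moments under $\theta$.

(C3) $L_i=0$, and the matrix $(L_{i,j})=(-L_{ij})$ is positive definite.

For the sharper remainder we add:

(C4) The prior $h$ is $C^4$ on $U_0$, and $\sup_{t\in U_0}\int M^6f_t<\infty$.

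**PROOF OF THEOREM 1.** Neither the risk nor $G$ changes under an affine reparametrization or a rescaling of $h$. So we assume $\theta=0$, $L_{i,j}=\delta_{ij}$ and $h(0)=1$. Take $U=\{|u|\le\delta\}\subseteq U_0$ with $\delta\le1/(32\,\mathbf EM)$. Put
$$\epsilon=n^{-1/2},\qquad Y=X_{n+1},\qquad\lambda(u,x)=\log\frac{f_u(x)}{f_0(x)},$$
and let $\mathbf E_Y$ denote expectation over $Y$ alone. Define
$$Z_n=\int_Uh(u)\,e^{\sum_{m\le n}\lambda(u,X_m)}\,du,\qquad F_n=\mathbf E\log Z_n.$$
The prior restricted to $U$ has a predictive density $f_U$ with $f_U(Y)/f_0(Y)=Z_{n+1}/Z_n$. Its risk is therefore $R_n^U=F_n-F_{n+1}$. We expand $R_n^U$ first and restore the tail at the end.

For $1\le|I|\le4$, let
$$\xi_I=\epsilon\sum_{m\le n}\{l_I(X_m)-L_I\}.$$
Write $\Xi$ for the vector of all these variables and $\xi=(\xi_1,\dots,\xi_p)$ for the normalized score. We use the Marcinkiewicz–Zygmund inequality: for centered i.i.d. variables $\zeta_m$ and $q\ge2$,
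$$\Big\|\sum_{m\le n}\zeta_m\Big\|_q\le C_q\sqrt n\,\|\zeta_1\|_q.$$
It shows that $\Xi$ is bounded in every $L^q$. With $\bar M=n^{-1}\sum_{m\le n}M(X_m)$, the same holds for $\sqrt n(\bar M-\mathbf EM)$ and for
$$T=1+|\Xi|+\bar M+M(Y).$$

Let $\chi(v)$ be the indicator that $\epsilon v\in U$. On that set define
$$V(v)=\sum_{m\le n}\lambda(\epsilon v,X_m)+\log h(\epsilon v)-\xi\cdot v+\tfrac12|v|^2,\qquad W(v)=\lambda(\epsilon v,Y),$$
and put $V=W=0$ elsewhere. Let $\langle\cdot\rangle$ denote the average over $v=\xi+z$, where $z$ is standard normal and the data are held fixed. Let $\kappa_k$ be the $k$th cumulant under this average. Completing the square gives the exact formulas
$$Z_n=\Big(\frac{2\pi}n\Big)^{p/2}e^{|\xi|^2/2}\langle\chi e^V\rangle,\qquad\frac{Z_{n+1}}{Z_n}=\frac{\langle\chi e^{V+W}\rangle}{\langle\chi e^V\rangle}.\tag{A.1}$$

**LEMMA 1.** *For $H=V$ and for $H=V+W$, in every $L^q$ with $q<\infty$, we have $\kappa_k(H)=O(\epsilon^k)$ and*
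$$\log\langle\chi e^H\rangle=\sum_{k=1}^5\frac{\kappa_k(H)}{k!}+O(\epsilon^6).$$

**PROOF.** Put $\sigma=\epsilon T^4$. Taylor's theorem to second order, together with $|v|\le T+|z|$, gives
$$|H|\le C\epsilon T(1+|v|^2)+\tfrac16\epsilon\bar M|v|^3\le C'\sigma(1+|z|^2)+\epsilon\bar M|z|^3.\tag{A.2}$$
Hence $\langle|H|^k\rangle\le C_k\sigma^k$, which proves the first claim.

Let $\Omega=\{T\le n^{1/10},\ \bar M\le2\mathbf EM\}$, and let $n$ be large. On $\Omega$ we have $\sigma\le n^{-1/10}$, and $\epsilon|z|\le2\delta$ wherever $\chi=1$. By (A.2) and the choice of $\delta$, it follows that $|H|\le1+|z|^2/4$. Thus $\langle H^6e^{|H|}\rangle\le C\sigma^6$. Also $\langle1-\chi\rangle\le\langle(\epsilon|v|/\delta)^6\rangle\le C\sigma^6$. Therefore, on $\Omega$,
$$\langle\chi e^H\rangle=1+\sum_{k=1}^5\frac{\langle H^k\rangle}{k!}+O(\sigma^6).$$
Taking logarithms gives the cumulant expansion with error $O(\sigma^6)$.

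On the whole sample space, $|H|\le CnT$ and $\langle\chi\rangle\ge ce^{-T^2/2}$, so $|\log\langle\chi e^H\rangle|\le CnT^2$. By Markov's inequality, $\mathbf P(\Omega^c)$ decays faster than any power of $n$. Hölder's inequality now shows that $\Omega^c$ is negligible. $\square$

We next record the Taylor expansions of $V$ and $W$. Under (C4), put $d=3$ and $r=\epsilon^4$. Otherwise put $d=2$ and $r=\epsilon^3+\epsilon^2\omega(\epsilon)$, where $\omega$ is the modulus of continuity of the Hessian of $\log h$ on $U$. In either case $\epsilon^4\le r=o(\epsilon^2)$. For an array $a$, write $a_{[k]}(v)=a_{i_1\cdots i_k}v_{i_1}\cdots v_{i_k}/k!$.

The mean $K(u)=\mathbf E\lambda(u,Y)$ is $C^5$ by dominated convergence, and
$$K(u)=\sum_{k=2}^{d+2}L_{[k]}(u)+O(|u|^{d+3}).\tag{A.3}$$
For $d=2$ this is Taylor's theorem. For $d=3$, use $\mathbf Ee^\lambda=1$ and the bound $\mathbf E\lambda^6(1+e^\lambda)=O(|u|^6)$, which follows from (C4). They give
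$$K=-\sum_{k=2}^5\frac{\mathbf E\lambda^k}{k!}+O(|u|^6).$$
For $k\ge2$, the power $\lambda^k$ is a polynomial in $u$ up to an error $O(M^k|u|^6)$. So $K$ is a polynomial up to $O(|u|^6)$, and (A.3) follows.

Say that a random function $Q(v)$ is $\mathcal O(a_n)$ if, for some $N$ and every $q$,
$$\|Q(v)\|_q\le C_q\,a_n(1+|v|)^N.$$
These orders multiply, by Hölder's inequality. They also pass to averages, in the sense that $\|\langle Q\rangle\|_q=O(a_n)$. This follows from Minkowski's inequality, because the $N(\xi,I)$ density is at most $C_sT^s(1+|v|)^{-s}$ for every $s>0$. With
$$A_j=\xi_{[j+1]}+L_{[j+2]}+h_{[j]},$$
we have
$$\begin{aligned}
V&=\sum_{j=1}^d\epsilon^jA_j+\mathcal O(r),\\
W&=\sum_{k=1}^4\epsilon^kl_{[k]}+\mathcal O(\epsilon^5),\\
\mathbf E_YW&=\sum_{k=2}^{d+2}\epsilon^kL_{[k]}+\mathcal O(\epsilon^2r),
\end{aligned}\tag{A.4}$$
where the $l_I$ are evaluated at $Y$.

The last two lines are Taylor's theorem and (A.3). For the first, split $\sum_m\lambda$ into $nK+\sum_m(\lambda-K)$. Apply (A.3) to $nK$ and expand the centered sum to fourth order. Its remainder is a sum of centered i.i.d. terms of size $\mathcal O(\epsilon^5)$, so it is $\mathcal O(\sqrt n\,\epsilon^5)=\mathcal O(\epsilon^4)$. For the prior when $d=2$, use $\omega(\epsilon|v|)\le(1+|v|)\omega(\epsilon)$. Where $\chi=0$, all three lines hold because $1\le(\epsilon|v|/\delta)^6$.

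Finally, the formula for moments in terms of cumulants gives
$$\mathbf E\,\xi_{I_1}\cdots\xi_{I_k}=\sum_{\mathcal P}n^{|\mathcal P|-k/2}\prod_{\{a,\dots,b\}\in\mathcal P}L_{I_a,\dots,I_b},\tag{A.5}$$
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$ with no singleton block.

**LEMMA 2.** *There are constants $a,b$ such that $R_n^U=a/n+b/n^2+O(r/n)$.*

**PROOF.** By (A.1) and Lemma 1,
$$R_n^U=-\sum_{k=1}^5\frac{\mathbf E\{\kappa_k(V+W)-\kappa_k(V)\}}{k!}+O(\epsilon^6).$$
Each difference is a fixed linear combination of products of averages $\langle V^iW^j\rangle$, and each product contains $W$ at least once. If it contains $W$ exactly once, integrate over $Y$; this replaces $W$ by $\mathbf E_YW$. Every product now contains either $\mathbf E_YW=\mathcal O(\epsilon^2)$ or two factors $W=\mathcal O(\epsilon)$.

Replace the factors, one at a time, by the polynomials in (A.4). Replacing $V$ or $\mathbf E_YW$ costs $O(\epsilon^2r)$, and replacing $W$ costs $O(\epsilon^5\cdot\epsilon)$. After integrating over $Y$, we obtain
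$$R_n^U=\mathbf EP(\epsilon,\Xi)+O(\epsilon^2r)$$
for a fixed polynomial $P$ divisible by $\epsilon^2$.

The polynomials in (A.4) are unchanged when $(\epsilon,\Xi,v)$ is replaced by its negative, and $z$ is symmetric. Hence every monomial of $P$ has even total degree. By (A.5), its expectation involves only negative integer powers of $n$. So $\mathbf EP$ is a polynomial in $1/n$ with no constant term. $\square$

**LEMMA 3.** *We have $F_n=\dfrac p2\log\dfrac{2\pi e}n+\dfrac Gn+e_n$, where $e_n=o(n^{-1})$.*

**PROOF.** Since $\mathbf E|\xi|^2=p$, formulas (A.1) and (A.4) and Lemma 1 give
$$F_n=\frac p2\log\frac{2\pi e}n+\epsilon\,\mathbf E\langle A_1\rangle+\epsilon^2\,\mathbf E\big\{\langle A_2\rangle+\tfrac12\kappa_2(A_1)\big\}+o(\epsilon^2),$$
where
$$\begin{aligned}
A_1&=\tfrac12\xi_{ij}v_iv_j+\tfrac16L_{ijk}v_iv_jv_k+h_iv_i,\\
A_2&=\tfrac16\xi_{ijk}v_iv_jv_k+\tfrac1{24}L_{ijkl}v_iv_jv_kv_l+\tfrac12h_{ij}v_iv_j.
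\end{aligned}$$
The entries of $\Xi$ are centered and have third moments $\epsilon L_{I,J,K}$. So, exactly,
$$\mathbf E\langle A_1\rangle=\epsilon\big(\tfrac12L_{ij,i,j}+\tfrac16L_{ijk}L_{i,j,k}\big).\tag{A.6}$$

For the remaining two terms we need only their limits. By (A.5), we may compute these as if $\Xi$ were normal with covariances $L_{I,J}$. Then $v\sim N(0,2I)$, and pairing the factors gives
$$\mathbf E\langle A_2\rangle\to L_{iij,j}+\tfrac12L_{iijj}+h_{ii}.\tag{A.7}$$
Parseval's identity for the Hermite expansion of the cubic $A_1$ reads
$$\kappa_2(A_1)=|\langle\nabla A_1\rangle|^2+\tfrac12|\langle\nabla^2A_1\rangle|^2+\tfrac16|\nabla^3A_1|^2.$$
With $\eta_{kj}=\xi_{kj}+\frac12L_{kji}\xi_i$, the derivatives are
$$\langle\partial_kA_1\rangle=\eta_{kj}\xi_j+\tfrac12L_{kjj}+h_k,\qquad\langle\partial_{jk}A_1\rangle=\xi_{jk}+L_{jki}\xi_i,\qquad\partial_{ijk}A_1=L_{ijk}.$$
Put $b_k=L_{kj,j}+L_{kjj}+h_k$ and
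$$Q_1=L_{ij,ij},\quad Q_2=L_{ijk}L_{ij,k},\quad Q_3=L_{ijk}L_{ijk},\quad Q_4=L_{ij,k}L_{ik,j}.$$
Since $\mathbf E\eta_{kj}\xi_i=L_{kj,i}+\frac12L_{kji}$, the mean of $\langle\partial_kA_1\rangle$ is $b_k$. Its variance comes from the two remaining pairings. Thus
$$\begin{aligned}
\mathbf E|\langle\nabla A_1\rangle|^2&\to|b|^2+\mathbf E\eta_{kj}\eta_{kj}+(\mathbf E\eta_{kj}\xi_i)(\mathbf E\eta_{ki}\xi_j)\\
&=|b|^2+\big(Q_1+Q_2+\tfrac14Q_3\big)+\big(Q_4+Q_2+\tfrac14Q_3\big).
\end{aligned}$$
Also $\mathbf E|\langle\nabla^2A_1\rangle|^2=Q_1+2Q_2+Q_3$ and $|\nabla^3A_1|^2=Q_3$. Hence
$$\tfrac12\mathbf E\kappa_2(A_1)\to\tfrac12|b|^2+\tfrac34Q_1+\tfrac32Q_2+\tfrac7{12}Q_3+\tfrac12Q_4.\tag{A.8}$$
Add the coefficient of $\epsilon$ in (A.6) to the limits (A.7) and (A.8), and expand $|b|^2$. The result is (2.1) with $L^{-1}_{i,r}=\delta_{ir}$. $\square$

*Identifying the coefficients.* By Lemmas 2 and 3, there are constants $a',b'$ with
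$$e_n-e_{n+1}=R_n^U-\frac p2\log\Big(1+\frac1n\Big)-\frac G{n(n+1)}=\frac{a'}n+\frac{b'}{n^2}+O(r/n).$$
Sum from $n$ to $2n-1$. The left side and the summed error are both $o(n^{-1})$. The sum of $1/m$ over this range tends to $\log2$, and the sum of $1/m^2$ is asymptotic to $1/(2n)$. This forces first $a'=0$ and then $b'=0$. Therefore
$$R_n^U=\frac p{2n}-\frac p{4n^2}+\frac G{n^2}+\rho_n,\qquad\rho_n=O(r/n).\tag{A.9}$$
This remainder is $o(n^{-2})$, and it is $O(n^{-3})$ under (C4).

*Restoring the tail.* Extending the integral that defines $Z_n$ to all of $\Theta$ gives $Z_n/(1-\beta_n)$. Thus $R_n=R_n^U+\tau_n-\tau_{n+1}$, which proves (a).

For (b), let $\Lambda=\log(Z_{n+1}/Z_n)$, so that the loss of $f_U$ is $D_U=-\mathbf E_Y\Lambda\ge0$. By (A.1) and Lemma 1, $\mathbf E\Lambda^6=O(n^{-3})$. When $\beta_n<1$, write $f_h=(1-\beta_n)f_U+\beta_nf^*$, where $f^*$ is a density. At $Y$,
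$$1-\beta_n\le\frac{f_h}{f_U}\le1+\beta_n\frac{f^*}{f_0}e^{-\Lambda}.$$
Take logarithms and apply $\mathbf E_Y$, using $\log(1+\alpha e^s)\le3\alpha+s^6$ for $\alpha\ge0$. This gives
$$D_U-3\beta_n-\mathbf E_Y\Lambda^6\le D\le D_U-\log(1-\beta_n),$$
which is also true when $\beta_n=1$. Now
$$\min\{-\log(1-\beta_n),B\}\le2(1+B)\beta_n,\qquad0\le D_U-\min(D_U,B)\le B^{-5}\mathbf E_Y\Lambda^6.$$
It follows that $|\min(D,B)-D_U|\le C_B(\beta_n+\mathbf E_Y\Lambda^6)$. Taking expectations and using (A.9) proves (b). $\square$

*A sufficient condition for a negligible tail.* Suppose that $h$ is proper and that, for some $c>0$,
$$\mathbf P\Big\{\sup_{u\notin U}\sum_{m\le n}\lambda(u,X_m)>-cn\Big\}=O(n^{-8}).$$
Let $Z_n'$ be the integral over $\Theta\setminus U$ corresponding to $Z_n$, so that $\mathbf EZ_n'\le\int h$. By (A.1) and Lemma 1, $\log Z_n=O(\log n)$ in every $L^q$. Hence
$$-\log(1-\beta_n)=\log(1+Z_n'/Z_n)\le\log(1+Z_n')+|\log Z_n|$$
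has $L^2$ norm $O(\log n)$. It is also $O(e^{-cn/2})$ outside an event of probability $O(n^{-8})$. The Cauchy–Schwarz inequality gives $\tau_n=O(n^{-4}\log n)$, which is more than Theorem 1 requires.
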